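\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vP}{\mathrm{P}}
\newcommand{\vD}{\mathrm{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Short Proofs of Duality and Convergence for Discretised\\
Optimal Skorokhod Embedding Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cox and Kinsley discretised the optimal Skorokhod embedding problem as an
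infinite linear programme. They showed that this programme has a dual optimiser
and no duality gap, and that for suitable payoffs its solutions converge to the
Root, Rost and cave embeddings. We give short proofs of these results.

Duality follows from finite linear programming and a diagonal argument.
Convergence of the values is proved without reference to barriers, and so holds
for every continuous payoff of polynomial growth. The limiting optimiser is
identified as a hitting time by a single observation: a Brownian motion which
touches a barrier, or an inverse barrier, also crosses it.
\end{abstract}

\section{Introduction}

Let $W$ be a Brownian motion started at zero and $\mu$ a centred law on $\R$.
A stopping time $\tau$ solves the Skorokhod embedding problem if
\begin{equation}\label{SEP}\tag{SEP}
W_\tau\sim\mu\quad\text{and}\quad (W_{t\wedge\tau})_{t\ge0}
\text{ is uniformly integrable.}
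\end{equation}
Skorokhod \cite{Sk} showed that solutions exist. Given a payoff $F$, one may then
look for the best of them:
\begin{equation}\label{OptSEP}\tag{OptSEP}
\mathrm V=\sup\big\{\E[F(W_\tau,\tau)]:\ \tau\text{ solves \eqref{SEP}}\big\}.
\end{equation}
For concave and convex functions of time the optimisers are the hitting times of
Root and Rost \cite{Root,Rost71,Rost76}. The cave embedding of Beiglb\"ock, Cox
and Huesmann \cite{BCH} combines the two.

Cox and Kinsley \cite{CK} replace $W$ by a random walk, which turns
\eqref{OptSEP} into an infinite linear programme. Their main results are strong
duality with dual attainment \cite[Theorem~3.2]{CK}, and convergence of the
discrete values to $\mathrm V$ \cite[Theorem~5.8]{CK}. With the shape of the
discrete optimisers \cite[Theorem~4.2]{CK}, the limit also yields the three
embeddings above. We reprove these results as Theorems \ref{duality},
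\ref{values}, \ref{shape} and \ref{cave}.

The duality proof in \cite{CK} checks an interior point condition for Fenchel's
theorem in a weighted sequence space, using the Yaglom limit of the killed walk.
We cut the programme off at a finite time. This is a classical device
\cite{Gr,RSB}, and it is mentioned in \cite{CK} but not pursued. It turns out
that the limit is easy to take: the dual cost involves only finitely many
variables, and the dual constraints bound all the others in terms of these.

Convergence is proved in \cite{CK} by comparing the hitting times of several
barriers by the walk and by Brownian motion. This uses the estimates of Root
\cite{Root} for barriers and the Girsanov argument of Cox and Peskir \cite{CP}
for inverse barriers. We take one weak limit of the stopped walks, as in the
usual compactness argument for randomised stopping times \cite{BC,GTT}, and this
already gives convergence of the values. Lemma~\ref{cross} then replaces all the
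estimates on hitting times. That touching and crossing should agree is familiar
from \cite{Root,CP,BCH}. Our proof covers both kinds of barrier at once, by
adapting the textbook proof that Brownian maxima over disjoint intervals are
distinct (see \cite{MP}). For the shape of the discrete optimiser we keep the
path-swapping argument of \cite{CK}, which goes back to \cite{Ho,BCH}, and only
shorten it.

There are other routes to the continuous time embeddings, through the
monotonicity principle \cite{BCH,BNS} or, for Root and Rost, through partial
differential equations \cite{GKP}. Random walk limits are also used in
\cite{CG}. We use no result from these papers or from \cite{CK}. Besides
Skorokhod's existence theorem and basic properties of martingales and Brownian
motion, we need only finite linear programming duality, Donsker's theorem,
Prokhorov's theorem and the Skorokhod representation theorem \cite{Bi}.

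Section~\ref{sec:primal} sets up the discrete problem and Section~\ref{sec:dual}
proves duality. Section~\ref{sec:shape} describes the discrete optimisers for
cave payoffs. In Section~\ref{sec:limit} we pass to the limit, first in the
values and then in the stopping regions.

\section{Discretisation and the Primal Problem}\label{sec:primal}

As in \cite{CK}, $\mu$ has bounded support, with extreme points $x_*<0<x^*$. A
solution of \eqref{SEP} may use any filtration in which $W$ is a Brownian motion.
For every solution, $W_{t\wedge\tau}=\E[W_\tau\mid\F_t]$ stays in $[x_*,x^*]$.
Brownian motion passes beyond a level as soon as it reaches it, so $\tau$ is at
most the exit time of $(x_*,x^*)$, which has exponential tails. We assume that
$F$ is continuous, and bounded by a polynomial in $t$ on
$[x_*-1,x^*+1]\times[0,\infty)$. In particular $\mathrm V$ is finite.

Put $a=\lfloor x_*\sqrt N\rfloor$, $b=\lceil x^*\sqrt N\rceil$ and $L=b-a$, where
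$N$ is large enough that $L\ge3$. Let $Y$ be a simple symmetric random walk from
$0$, and $H$ its hitting time of $\{a,b\}$. From any starting point in $[a,b]$
the mean of $H$ is at most $L^2/4$, so Markov's inequality and the Markov
property give
\begin{equation}\label{tail}
\P(H>kL^2)\le4^{-k},\qquad k=1,2,\dots.
\end{equation}
The \emph{sites} are the points that the walk can visit between time $1$ and
time $H-1$:
\[
\cS=\{(j,t)\in\mathbb Z^2:\ a<j<b,\ t\ge\max(1,|j|),\ t-j\text{ even}\}.
\]

A \emph{rule} is a stopping time $\sigma$ with $1\le\sigma\le H$, in any
filtration in which $Y$ is a simple symmetric random walk. It defines arrays
\[
p_{j,t}=\P(Y_t=j,\ \sigma>t),\qquad q_{j,t}=\P(Y_t=j,\ \sigma=t).
\]
We regard $p$ as an array on $\cS$, extended by $p_{0,0}=1$ and by zero
elsewhere. Then
\begin{equation}\label{flow}
p_{j,t}\ge0,\qquad
q_{j,t}=\tfrac12(p_{j-1,t-1}+p_{j+1,t-1})-p_{j,t}\ge0\qquad(t\ge1).
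\end{equation}
Conversely, every $p$ satisfying \eqref{flow} comes from a rule. Let the walk
continue from $(j,t)$ with probability $p_{j,t}/(p_{j,t}+q_{j,t})$, where
$0/0=0$, and use induction on $t$.

The discrete payoff is $\bar F_{j,t}=F(j/\sqrt N,t/N)$. Substituting \eqref{flow}
and collecting terms, which \eqref{tail} allows, we get
\begin{equation}\label{objective}
\E[\bar F_{Y_\sigma,\sigma}]=\sum_{j,t}\bar F_{j,t}q_{j,t}
=c_0+\sum_{(j,t)\in\cS}c_{j,t}p_{j,t}=:\Phi(p),
\end{equation}
where
\[
c_0=\tfrac12(\bar F_{-1,1}+\bar F_{1,1}),\qquad
c_{j,t}=\tfrac12(\bar F_{j-1,t+1}+\bar F_{j+1,t+1})-\bar F_{j,t}.
\]

The discrete target law is obtained by discretising a solution $\tau$ of
\eqref{SEP}. Let $T_0=0$, and let $T_{k+1}$ be the first time after $T_k$ at
which $|W-W_{T_k}|=N^{-1/2}$. Then $Y_k=\sqrt N\,W_{T_k}$ is a simple symmetric
random walk in the filtration $(\F_{T_k})$. Since $\tau\le T_H$,
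\begin{equation}\label{kappa}
\kappa=\min\{k\ge1:\ T_k\ge\tau\}
\end{equation}
is a rule. Fix a maximising sequence $(\tau_N)$ for \eqref{OptSEP}, and let
$\mu^N$ be the law of $Y_\kappa$ when $\tau=\tau_N$. In \cite{CK} every $\tau_N$
is one fixed maximiser. By allowing a sequence we avoid assuming that a maximiser
exists. Set
\[
U_j=\sum_i|i-j|\,\mu^N_i-|j|-\ind\{j=0\}.
\]
By Jensen's inequality,
$U_j\ge\E|\sqrt N\,W_{\tau_N}-j|-|j|-\ind\{j=0\}$. Hence $U_j>0$ for all $a<j<b$
once $\sqrt N\int|x|\,\mu(\mathrm dx)>1$.

For $\lambda\ge1$ let $l^1(\lambda)$ be the space of arrays with
$\sum|p_{j,t}|\lambda^t<\infty$. The primal problem is
\[
\cP^N(\lambda):\quad\text{maximise }\Phi(p)\text{ over }p\in l^1(\lambda)
\text{ subject to \eqref{flow} and }\sum_{t\ge1}p_{j,t}\le U_j\quad(a<j<b).
\]
We write $\cP^N=\cP^N(1)$, and $\cP^N_=$ for $\cP^N$ with equality in the last
constraints. The optimal values are $\vP^N(\lambda)$, $\vP^N$ and $\vP^N_=$.

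To interpret the constraints, apply \eqref{objective} to the payoff
$(i,t)\mapsto|i-j|$. The slack at level $j$ is
\[
d_j:=U_j-\sum_{t\ge1}p_{j,t}=\sum_i|i-j|\,\mu^N_i-\E|Y_\sigma-j|.
\]
Both laws here are centred and carried by $[a,b]$. So $d_j=0$ unless $a<j<b$, and
\begin{equation}\label{slack}
\tfrac12(d_{j-1}+d_{j+1})-d_j=\mu^N_j-\P(Y_\sigma=j).
\end{equation}
Thus $\cP^N_=$ is the problem of maximising over rules with $Y_\sigma\sim\mu^N$,
which is called $\cP'$ in \cite{CK}. The rule $\kappa$ is feasible for it.

\section{Duality}\label{sec:dual}

\subsection{Strong Duality by Truncation}

The dual variables are numbers $\nu_j\ge0$ for $a<j<b$, and $\eta_{j,t}\ge0$ for
$(j,t)\in\cS$. We put $\eta=0$ off $\cS$. The dual problem is
\[
\cD^N(\lambda):\quad\text{minimise }\
\Psi(\nu,\eta)=c_0+\sum_j\nu_jU_j+\tfrac12(\eta_{-1,1}+\eta_{1,1})
\]
subject to $\sup_{j,t}\lambda^{-t}\eta_{j,t}<\infty$ and
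\begin{equation}\label{dualcon}
\tfrac12(\eta_{j-1,t+1}+\eta_{j+1,t+1})\le\eta_{j,t}+\nu_j-c_{j,t},
\qquad(j,t)\in\cS.
\end{equation}
Its value is $\vD^N(\lambda)$. In the next theorem $c$ and $U$ need not come from
$F$ and $\mu$. The hypothesis on $c$ says only that the series defining $\Phi$
converges on all of $l^1(\lambda)$.

\begin{theorem}\label{duality}
Let $\rho=\cos(\pi/L)$ and $\lambda>1/\rho$. Suppose that $U_j>0$ for $a<j<b$,
and that $\sup_{j,t}\lambda^{-t}|c_{j,t}|<\infty$. Then
$\vP^N(\lambda)=\vD^N(\lambda)$. If this value is finite, $\cD^N(\lambda)$ has a
minimiser.
\end{theorem}

\begin{proof}
We use the duality theorem of finite linear programming: if
$\max\{c^\top x: Ax\le u,\ x\ge0\}$ is feasible and bounded, then
$\min\{u^\top y: A^\top y\ge c,\ y\ge0\}$ is attained and has the same value.

Write $\vP=\vP^N(\lambda)$. For $T\ge1$ let $\vP_T\le\vP$ be the primal value
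when we require $p_{j,t}=0$ for $t>T$. This is a finite programme, in which $p=0$
is feasible and every feasible $p$ satisfies $p\le1$. Its dual minimises $\Psi$
over $\nu,\eta\ge0$ with $\eta_{j,t}=0$ for $t>T$, subject to \eqref{dualcon} for
$t\le T$. Let $(\nu^T,\eta^T)$ be a minimiser, so that
$\Psi(\nu^T,\eta^T)=\vP_T$.

\emph{Weak duality.} A feasible $p$ stays feasible when it is set to zero after
time $T$, so $\vP_T\uparrow\vP$. A feasible $(\nu,\eta)$ becomes feasible for the
finite dual, at the same cost, when $\eta$ is set to zero after time $T$. Hence
$\vD^N(\lambda)\ge\sup_T\vP_T=\vP$, and we may assume that $\vP<\infty$.

\emph{The limit.} The terms of $\Psi-c_0$ are non-negative, so
\[
\nu^T_j\le(\vP-c_0)/U_j,\qquad \eta^T_{\pm1,1}\le2(\vP-c_0).
\]
For $t\ge1$, every site at time $t+1$ has the form $(j\pm1,t+1)$ with
$(j,t)\in\cS$, and \eqref{dualcon} gives
\[
\eta^T_{j\pm1,t+1}\le2(\eta^T_{j,t}+\nu^T_j+|c_{j,t}|).
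\]
(For $t\ge T$ the left side is zero.) By induction on $t$, each coordinate of
$(\nu^T,\eta^T)$ is bounded in $T$. A diagonal subsequence therefore converges
coordinatewise to some $(\nu,\eta)\ge0$. The cost and each constraint involve
only finitely many coordinates, so $(\nu,\eta)$ satisfies \eqref{dualcon} and
$\Psi(\nu,\eta)=\vP$.

\emph{Growth.} It remains to bound $\lambda^{-t}\eta_{j,t}$. The weights
$m_j=\sin(\pi(j-a)/L)$ vanish at $a$ and $b$, are positive in between, and
satisfy $\frac12(m_{j-1}+m_{j+1})=\rho m_j$. Put
$M_t=\lambda^{-t}\sum_jm_j\eta_{j,t}$. For $t\ge L$, every $(j,t)$ with $a<j<b$
and $t-j$ even is a site. Multiplying \eqref{dualcon} by $\lambda^{-t}m_j$ and
summing over these $j$ gives
\[
\lambda\rho\,M_{t+1}\le M_t+C,
\]
with $C$ independent of $t$. Since $\lambda\rho>1$, the sequence $(M_t)$ is
bounded, and hence so is $\lambda^{-t}\eta_{j,t}$.
\end{proof}

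\subsection{Primal Attainment and the Embedded Law}

We return to the payoff and target law of Section~\ref{sec:primal}. A maximiser
of $\cP^N$ need not embed $\mu^N$, because stopping early may pay more. As in
\cite[Lemma~4.1]{CK}, this is remedied by adding a multiple of time to the
payoff.

\begin{lemma}\label{attain}
The problems $\cP^N$ and $\cP^N_=$ have maximisers, and $\vP^N=\vP^N(\lambda)$
for every $\lambda\ge1$. If $c_{j,t}+K>0$ on $\cS$, then $\cP^N$ with payoff
$\bar F_{j,t}+Kt$ has the same maximisers as $\cP^N_=$ with payoff $\bar F$, and
its value is $\vP^N_=+K\sum_jj^2\mu^N_j$.
\end{lemma}

\begin{proof}
A feasible $p$ satisfies $0\le p_{j,t}\le\P(H>t)$. By \eqref{tail} and dominated
convergence, both feasible sets are compact under coordinatewise convergence, and
$\Phi$ is continuous on them. So maximisers exist. Setting $p$ to zero after a
large time shows that $\vP^N=\vP^N(\lambda)$.

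Adding $Kt$ to the payoff adds $K$ to each $c_{j,t}$. On rules that embed $\mu^N$
it adds the constant $K\E[\sigma]=K\sum_jj^2\mu^N_j$ to the objective. It is
therefore enough to show that $d=0$ for a maximiser of $\cP^N$ when all
$c_{j,t}>0$. Otherwise, let $j$ be the smallest point at which $d$ takes its
positive maximum. The left side of \eqref{slack} is negative there, so
$q_{j,t}>0$ for some $t$. Raising $p_{j,t}$ by $\min(d_j,q_{j,t})$ preserves
feasibility and increases $\Phi$, a contradiction.
\end{proof}

\section{The Case of a Cave Payoff}\label{sec:shape}

Let $F(x,t)=f(t)$, and suppose that there is $t_0\in[0,\infty]$ such that, for
every $u>0$,
\begin{equation}\label{cavecond}
t\mapsto f(t+u)-f(t)\quad\text{is strictly increasing for }t\le t_0
\text{ and strictly decreasing for }t\ge t_0.
\end{equation}
A strictly concave $f$ (Root) satisfies this with $t_0=0$, and a strictly convex
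$f$ (Rost) with $t_0=\infty$. The cave payoff is $f=-\varphi$, where
$\varphi:[0,\infty)\to[0,1]$ is continuous, strictly concave on $[0,t_0]$ and
strictly convex on $[t_0,\infty)$, with $\varphi(0)=\varphi(\infty)=0$ and
$\varphi(t_0)=1$. Here $f'$ is negative and strictly increasing before $t_0$, and
positive and strictly decreasing after it. So $f'(t+u)-f'(t)$ has the sign of
$t_0-t$ for almost every $t$, and \eqref{cavecond} holds.

\begin{theorem}\label{shape}
Assume \eqref{cavecond}, and let $p$ maximise $\cP^N$ or $\cP^N_=$. If
$q_{i,t}>0$, then $p_{i,s}=0$ whenever $1\le s<t\le Nt_0$ or $Nt_0\le t<s$.
\end{theorem}

\begin{proof}
Suppose that $p_{i,s}>0$. We move some of the paths which leave $(i,s)$ so that
they leave $(i,t)$. Let $\sigma$ be a rule giving $p$. From time $s$ onwards,
define $\tilde p,\tilde q$ in the same way as $p,q$, but conditionally on
$E=\{Y_s=i,\ \sigma>s\}$. Before time $s$ set them to zero. Then
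$p_{i,s}\tilde p\le p$ and $p_{i,s}\tilde q\le q$.

Let $\theta$ translate an array by $t-s$ in time, and let
$\eps=\frac12\min(p_{i,s},q_{i,t})$. Define $p'$, and compute $q'$ from the
formula in \eqref{flow}:
\[
p'=p+\eps(\theta\tilde p-\tilde p),\qquad
q'=q+\eps\big(\theta\tilde q-\ind_{(i,t)}-\tilde q+\ind_{(i,s)}\big).
\]
The array $\theta\tilde p$ is carried by $\cS$, since $(i,t)\in\cS$. Both $p'$
and $q'$ are non-negative by the choice of $\eps$, and $p'$ has the same sum as
$p$ along each level. So $p'$ is feasible. With $u=(\sigma-s)/N$, which is
positive on $E$,
\[
\Phi(p')-\Phi(p)=\eps\,\E\Big[\big(f(\tfrac tN+u)-f(\tfrac tN)\big)
-\big(f(\tfrac sN+u)-f(\tfrac sN)\big)\ \Big|\ E\Big].
\]
This is positive by \eqref{cavecond}, which contradicts optimality.
\end{proof}

\section{Convergence to the Continuous Problem}\label{sec:limit}

\subsection{Convergence of the Values}

In this subsection $F$ is again general. Choose a maximiser $p^N$ of $\cP^N_=$,
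with corresponding array $q^N$ and rule $\sigma_N$. Put $s_N=\sigma_N/N$ and
$X^N_t=Y_{Nt}/\sqrt N$, where $Y$ is interpolated linearly and is not stopped.

\begin{theorem}\label{values}
We have $\vP^N_=\to\mathrm V$. Every subsequence of $(X^N,s_N)$ has a further
subsequence which converges in law, in $C[0,\infty)\times[0,\infty)$, to a pair
$(W,\tau)$ such that $\tau$ attains the supremum in \eqref{OptSEP}.
\end{theorem}

The lower bound comes from the following estimate.

\begin{lemma}\label{error}
Let $\tau$ solve \eqref{SEP} and define $\kappa$ by \eqref{kappa}. Then, with $C$
depending only on $\mu$,
\[
|Y_\kappa/\sqrt N-W_\tau|\le2N^{-1/2},\qquad \E|\kappa/N-\tau|\le CN^{-1/2}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $T_{\kappa-1}\le\tau\le T_\kappa$. By optional
stopping it gives $\E[T_\kappa-\tau]=\E[(W_{T_\kappa}-W_\tau)^2]\le4/N$. The
martingale $T_k-k/N$ has increments of conditional variance $2/(3N^2)$, and
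$\E[\kappa]\le\E[H]\le L^2=O(N)$. Hence
\[
\E[(T_\kappa-\kappa/N)^2]=\frac{2\,\E[\kappa]}{3N^2}=O(1/N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}]
The solutions of \eqref{SEP} have uniformly exponential tails, and by
\eqref{tail} so do all rules divided by $N$. All the payoffs below are therefore
uniformly integrable.

Apply Lemma~\ref{error} to $\tau_N$. It shows that $\mu^N$, rescaled by
$N^{-1/2}$, converges weakly to $\mu$. Since $\kappa$ is feasible and $F$ is
uniformly continuous on compact sets, it also shows that
\begin{equation}\label{lower}
\vP^N_=\ge\E[F(Y_\kappa/\sqrt N,\kappa/N)]
=\E[F(W_{\tau_N},\tau_N)]+o(1)=\mathrm V+o(1).
\end{equation}

By Donsker's theorem $X^N$ converges in law to Brownian motion, so the pairs
$(X^N,s_N)$ are tight. By Prokhorov's theorem any subsequence has a further
subsequence converging in law to some $(W,\tau)$. By the Skorokhod representation
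theorem we may assume that along it, almost surely,
\begin{equation}\label{as}
X^N\to W\text{ locally uniformly},\qquad s_N\to\tau.
\end{equation}

We check that $\tau$ solves \eqref{SEP}. For fixed $t$, the increments of $X^N$
after time $\lceil Nt\rceil/N$ are independent of
$(X^N_{\cdot\wedge t},s_N\wedge t)$. Independence passes to the limit, so
$W_{t+\cdot}-W_t$ is independent of the $\sigma$-field $\mathcal G_t$ generated
by $(W_{\cdot\wedge t},\tau\wedge t)$. Thus $W$ is a Brownian motion in the
filtration $(\mathcal G_t)$, and hence in $(\mathcal G_{t+})$. For the latter,
$\tau$ is a stopping time, because $\{\tau<t\}\in\mathcal G_t$. Finally,
$W_\tau=\lim X^N_{s_N}$ has law $\mu$, and $W_{\cdot\wedge\tau}$ stays in
$[x_*,x^*]$.

Along our subsequence we now have
\[
\vP^N_==\E[F(X^N_{s_N},s_N)]\longrightarrow\E[F(W_\tau,\tau)]\le\mathrm V.
\]
By \eqref{lower} the limit equals $\mathrm V$. The original subsequence was
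arbitrary, so both claims follow.
\end{proof}

\begin{remark}
In \cite{CK} the payoff is first made increasing in time, by passing from
$-\varphi(t)$ to $-\varphi(t)+Ct$. Then all $c_{j,t}>0$, so Lemma~\ref{attain}
gives $\vP^N=\vP^N_=$, and Theorem~\ref{values} gives $\vP^N\to\mathrm V$. This
is \cite[Theorem~5.8]{CK}. One may also replace $\bar F$ by any payoff at uniform
distance $o(1)$ from it, since this changes the values by $o(1)$.
\end{remark}

\subsection{Convergence of the Stopping Regions}

A set $A\subseteq\R\times[0,\infty)$ is a \emph{barrier} if $(x,t)\in A$ implies
$\{x\}\times[t,\infty)\subseteq A$. It is an \emph{inverse barrier} if
$(x,t)\in A$ implies $\{x\}\times[0,t]\subseteq A$. A \emph{cave barrier} is the
union of an inverse barrier contained in $\{t\le t_0\}$ and a barrier contained
in $\{t\ge t_0\}$.

Assume \eqref{cavecond}. To each $(j,t)$ with $q^N_{j,t}>0$ attach the
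\emph{spike}
\[
\{j/\sqrt N\}\times[0,t/N]\quad\text{if }t\le Nt_0,\qquad
\{j/\sqrt N\}\times[t/N,\infty)\quad\text{if }t>Nt_0.
\]
Let $\cR^0_N$ and $\cR^1_N$ be the unions of the spikes of the first and second
kind. The walk stops on a spike. Also, $X^N$ is at a grid level only at grid
times, so Theorem~\ref{shape} gives, almost surely,
\begin{equation}\label{avoid}
\text{for }0<u<s_N,\quad(X^N_u,u)\text{ is not in the relative interior of any spike.}
\end{equation}

We say that sets $A_N$ converge to $A$, in the sense of Kuratowski, if every
point of $A$ is a limit of points $z_N\in A_N$, and every subsequential limit of
points of the $A_N$ lies in $A$. Any sequence of sets in the plane has a
subsequence converging to a closed set. Indeed, apply the Arzel\`a--Ascoli
theorem to $1\wedge\operatorname{dist}(\cdot,A_N)$ and take the zero set of the
limit. We may therefore refine the subsequence in \eqref{as} so that
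$\cR^0_N\to\cR^0$ and $\cR^1_N\to\cR^1$. These limits are again an inverse
barrier in $\{t\le t_0\}$ and a barrier in $\{t\ge t_0\}$. So
$\cR=\cR^0\cup\cR^1$ is a closed, deterministic cave barrier. Put
\[
\tau_\cR=\inf\{t>0:\ (W_t,t)\in\cR\}.
\]

\begin{theorem}\label{cave}
Assume \eqref{cavecond}. The optimiser $\tau$ in \eqref{as} equals $\tau_\cR$
almost surely on $\{\tau>0\}$. If $\mu(\{0\})=0$ or $t_0=0$, then
$\tau=\tau_\cR$ almost surely, so that the hitting time $\tau_\cR$ solves
\eqref{SEP} and attains the supremum in \eqref{OptSEP}.
\end{theorem}

Say that $W$ \emph{crosses} the segment $\{x\}\times[v,w]$ if
$\min_{[v,w]}W<x<\max_{[v,w]}W$. A crossing survives small changes of the path
and of the segment, so the proof comes down to the next lemma.

\begin{lemma}\label{cross}
Let $A$ be a closed barrier or inverse barrier, and let $0<r<s$. Almost surely,
if $(W_u,u)\in A$ for some $u\in(r,s)$, then $W$ crosses a segment
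$\{x\}\times[v,w]\subseteq A$ with $r\le v<w\le s$.
\end{lemma}

\begin{proof}
The hypothesis defines an $F_\sigma$ set of paths and the conclusion an open set,
so both are measurable. Condition on $B=(W_t-W_r)_{t\ge r}$, which is almost
surely not constant on any interval. To each segment
$\{x\}\times[v,w]\subseteq A$ with $r\le v<w\le s$ associate the compact interval
\[
I=\{x-B_t:\ v\le t\le w\},
\]
which has non-empty interior. Then $W$ meets the segment exactly when $W_r\in I$,
and crosses it exactly when $W_r$ is in the interior of $I$. Let $O$ be the union
of all these interiors.

If $(W_u,u)\in A$ with $r<u<s$, then $W$ meets one of our segments, namely
$\{W_u\}\times[u,s]$ or $\{W_u\}\times[r,u]$. If it crosses none, then
$W_r\in I\setminus O$ for some $I$, and so $W_r$ is an endpoint of a component of
the open set $O$. There are only countably many such endpoints, and they are
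determined by $B$. Since $W_r$ is independent of $B$ and has no atoms, this has
probability zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cave}]
The point $(X^N_{s_N},s_N)$ lies on a spike, so $(W_\tau,\tau)\in\cR$. Hence
$\tau_\cR\le\tau$ on $\{\tau>0\}$.

For the reverse inequality, discard the null sets in \eqref{as} and
\eqref{avoid}, and those of Lemma~\ref{cross} for $A=\cR^0,\cR^1$ and all
rational $r,s$. Suppose that $\tau_\cR<\tau$. By the lemma, $W$ crosses a segment
$\{x\}\times[v,w]$ of $\cR^0$ or of $\cR^1$ with $0<v<w<\tau$. By continuity it
crosses $\{x\}\times[v',w']$ for some $v<v'<w'<w$.

Approximate $(x,w)$ by points of $\cR^0_N$ in the first case, and $(x,v)$ by
points of $\cR^1_N$ in the second. For large $N$ this gives levels $x_N\to x$
such that $\{x_N\}\times[v',w']$ lies in the relative interior of a spike. By
\eqref{as}, for large $N$ we also have $w'<s_N$, and $X^N$ takes values on both
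sides of $x_N$ during $[v',w']$. It then takes the value $x_N$ there, which
contradicts \eqref{avoid}. So $\tau\le\tau_\cR$ almost surely.

If $\mu(\{0\})=0$, then $\tau>0$ almost surely. Finally let $t_0=0$, so that
$\cR=\cR^1$. If $\P(\tau=0)>0$, then $\cR$ contains $(0,0)$ and hence
$\{0\}\times[0,\infty)$. This forces $\tau\le\tau_\cR=0$ almost surely, which is
impossible as $\mu\ne\delta_0$.
\end{proof}

\begin{remark}
The condition $\mu(\{0\})=0$ is not stated in \cite{CK}, but for Rost and cave
payoffs no hitting time is optimal without it. By Blumenthal's law, a hitting
time $\tau$ which embeds $\mu$ is almost surely positive. If $\mu(\{0\})>0$, stop
a small mass $\eps$ at time zero, and run $\tau$ on the rest. Then restart a
fresh copy of $\tau$ on a randomly chosen mass $\eps$ of the paths which end at
level zero. The result still embeds $\mu$. It has a larger expected payoff,
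because these payoffs satisfy $f(t+u)-f(t)>f(u)-f(0)$ for all $t,u>0$.
\end{remark}

\section{Conclusions}

Theorem~\ref{duality} gives the strong duality result of \cite{CK}, in the same
spaces and for the same range of $\lambda$. Its proof also explains that range:
when $\lambda>1/\rho$, the growth condition on $\eta$ follows from the other dual
constraints.

Theorems~\ref{values} and~\ref{cave} recover the continuous time problem, and
construct the Root, Rost and cave embeddings of a boundedly supported law as
limits of discrete optimisers. The shape of the payoff is used only in
Theorem~\ref{shape}, and convergence of the values does not depend on it.

\end{document}
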